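\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=15cm,textheight=22cm,top=3cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}

\title[A short proof of automatic continuity]{A Short Proof of Automatic Continuity for Projective Clone Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

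\begin{document}

\begin{abstract}
Karl and Pinsker recently proved that if a closed function clone contains the automorphisms of a countable homogeneous Ramsey structure in a finite relational language, then all of its homomorphisms to the clone of projections are uniformly continuous. We give a shorter proof, which consists of one application of the compactness theorem of first-order logic, one application of the Ramsey property, and the pigeonhole principle. It uses neither canonical functions nor topological arguments, and it reaches uniform continuity directly. The same proof works when the Ramsey property is weakened to finiteness of the Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Constraint satisfaction and projective clone homomorphisms}

For a structure $\Gamma$ in a finite relational language, $\CSP(\Gamma)$ is the problem of deciding which finite conjunctions of atomic formulas have a solution in $\Gamma$. A basic reason for this problem to be NP-hard is that every finite structure has a \emph{primitive positive} (pp) \emph{interpretation} in $\Gamma$, that is, an interpretation whose formulas are built from atomic ones by conjunction and existential quantification.

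When $\Gamma$ is countable and $\omega$-categorical, one can read off from its polymorphism clone $\Pol(\Gamma)$ whether this happens. Bodirsky and Pinsker~\cite{BP15} showed that it does exactly when there is a continuous clone homomorphism from $\Pol(\Gamma)$ to the clone $\CP$ of projections on $\{0,1\}$. Homomorphisms to $\CP$ are called \emph{projective}. Without the word ``continuous'', the criterion would be a statement about the identities of $\Pol(\Gamma)$ alone. This led Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP21} to the following question.

\begin{quote}
\emph{For which closed function clones is every projective clone homomorphism continuous?}
\end{quote}

They found an $\omega$-categorical structure whose polymorphism clone fails to have this property~\cite[Prop.~4.3]{BPP21}. Karl and Pinsker~\cite{KP26} have now established the property in the setting in which infinite-domain CSPs are usually studied.

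\begin{restatable}[Karl and Pinsker]{thm}{MainThm}\label{thm:main}
Suppose that $\Delta$ is a countable homogeneous Ramsey structure whose language is finite and relational, and that $\CD \supseteq \Aut(\Delta)$ is a closed function clone. Then all clone homomorphisms $\xi\colon \CD \to \CP$ are uniformly continuous. This applies in particular to $\CD = \Pol(\Gamma)$, for any first-order reduct $\Gamma$ of $\Delta$.
\end{restatable}

\subsection{Earlier arguments}

The proof in~\cite{KP26} works in the compact space of operations modulo local equality up to automorphisms, taken from~\cite{BP21}. It introduces a relation called \emph{cognacy}, and shows by two successive passages to convergent subsequences that finite cognacy implies cognacy. The lift lemma of~\cite{BPP21,BP21} then implies that cognate operations have the same image under $\xi$. Next, the canonisation theorem~\cite{BPT13,BP21} and a further limit show that each operation is cognate with a canonical one. Since canonical operations of a given arity have finitely many behaviours, $\xi$ is continuous. A last compactness result upgrades this to uniform continuity.

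A closely related earlier result is due to Bodirsky and Bodor~\cite[Lem.~7.5 of the arXiv version]{BB24}. Over the same structures $\Delta$, they show that a map on a polymorphism clone is uniformly continuous provided that it is invariant under interpolation modulo $\Aut(\Delta)$. Their argument also passes through canonical behaviours.

\subsection{Our contribution}

We prove Theorem~\ref{thm:main} without any of the results just mentioned. Apart from the definitions, we need only textbook facts about first-order logic and polymorphisms, which are stated in Section~\ref{sec:prelim}.

The simplification comes from comparing counterexamples to uniform continuity \emph{with each other}, rather than with canonical operations. If $\xi$ is not uniformly continuous, there are pairs $(f_i,g_i)$ of operations which agree on larger and larger finite sets although $\xi(f_i) \neq \xi(g_i)$. The Ramsey property and the pigeonhole principle provide, among a bounded number of such pairs, an earlier and a later one which look alike on some copy of a large finite set. The later pair thus imitates $(f_i,g_i)$ in one place, while its two members coincide in another. We call this a \emph{bridge} between $f_i$ and $g_i$. By the compactness theorem, operations with different images under $\xi$ have no bridges beyond a certain size, and we obtain a contradiction.

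Several ingredients have precedents. From~\cite{KP26} we take the idea of exploiting that $\xi$ ignores unary operations on the inside as well as on the outside. Our Lemma~\ref{lem:bridge} is a counterpart of \cite[Prop.~4.5 and Cor.~4.6]{KP26}, and it is proved by a standard model-theoretic device, used for instance in~\cite[Sec.~3]{BB24}. Colouring a configuration by the orbit of its image is the basic idea of canonisation~\cite{BPT13}, and moving all arguments by the same automorphism is familiar from its diagonal variant~\cite{MP20}. What is new here is the pigeonhole argument on pairs, which makes canonical operations and all limits but one unnecessary.

As that argument only counts colours, it tolerates a weaker hypothesis.

\begin{restatable}{thm}{DegreeThm}\label{thm:degrees}
Suppose that $\Delta$ is a countable homogeneous structure with domain $D$ in a finite relational language, and that its age has finite Ramsey degrees. Let $\xi$ be a clone homomorphism from a closed function clone $\CD \supseteq \Aut(\Delta)$ to an idempotent clone. Then for each $k \geq 1$ there is a finite $F \subseteq D$ such that the image under $\xi$ of a $k$-ary operation depends only on its restriction to $F^k$.
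\end{restatable}

That idempotent clones can replace $\CP$ in Theorem~\ref{thm:main} is already remarked in~\cite{KP26}. Having finite Ramsey degrees is equivalent to having a precompact Ramsey expansion~\cite{Zucker16}, whose language may be infinite. We do not know a structure $\Delta$ as in Theorem~\ref{thm:degrees} which has no homogeneous Ramsey expansion in a finite relational language. It would give a negative answer to a question from~\cite{BPT13} that is still listed as open in~\cite{BHJN26}.

As in~\cite{KP26}, one obtains an algebraic criterion for pp-interpretability.

\begin{restatable}{cor}{MainCor}\label{cor:main}
Let $\Delta$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:degrees}. A first-order reduct $\Gamma$ of $\Delta$ pp-interprets every finite structure if and only if there is a clone homomorphism $\Pol(\Gamma) \to \CP$.
\end{restatable}

\subsection{Organisation of the paper}

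After fixing notation in Section~\ref{sec:prelim}, we give the compactness argument in Section~\ref{sec:bridges} and the Ramsey argument in Section~\ref{sec:ramsey}. Section~\ref{sec:continuity} combines the two.

\section{Preliminaries}\label{sec:prelim}

The model theory we use can be found in~\cite{Hodges97}, and the facts on clones in~\cite{Bodirsky21}. Throughout, $\Delta$ is a homogeneous structure in a finite relational language, $D$ is its domain, and $G = \Aut(\Delta)$. Our theorems are trivial for finite $D$, so we take $D$ countably infinite. We fix $r \geq 2$ such that no relation of $\Delta$ has arity greater than $r$.

\emph{Structures and orbits.}
Homogeneity means that isomorphisms between finite substructures extend to members of $G$. Thus two tuples lie in the same orbit of $G$ if and only if they satisfy the same atomic formulas, and each atomic formula involves at most $r$ entries. It follows that $G$ has finitely many orbits on each $D^m$, and that every $G$-invariant relation has a quantifier-free definition in $\Delta$. By the Ryll-Nardzewski theorem, $\Delta$ is \emph{$\omega$-categorical}: every countable model of its first-order theory is isomorphic to it. We identify finite subsets of $D$ with the substructures they induce.

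\emph{The Ramsey property.}
The structure $\Delta$ is \emph{Ramsey} if, given finite substructures $A$ and $B$, there is a finite substructure $C$ with the following property: however the embeddings $A \to C$ are coloured with two colours, some embedding $b\colon B \to C$ makes the colour of $b \circ a$ independent of the embedding $a\colon A \to B$. The usual induction gives the same for any finite number of colours. As $b$ extends to an automorphism, we obtain the following form.
\begin{itemize}
\item[(R)] For all finite $A,B \subseteq D$ and every colouring of the embeddings $A \to \Delta$ with finitely many colours, there is $\alpha \in G$ such that the embeddings $\alpha \circ a$, where $a\colon A \to B$ is an embedding, all have the same colour.
\end{itemize}
The age of $\Delta$ has \emph{finite Ramsey degrees} if for every $A$ there is a number $t$, independent of $B$ and of the number of colours, such that (R) holds with ``the same colour'' replaced by ``at most $t$ colours in total''.

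\emph{Function clones.}
A \emph{function clone} on $D$ is a set $\CD$ of finitary operations which contains the projections and is closed under composition; $\CD^{(k)}$ is the set of its $k$-ary members. It is \emph{closed} if it is closed under pointwise convergence, and \emph{idempotent} if its only unary member is the identity. For unary $u,v$ and $k$-ary $f$ we abbreviate
\[
uf(x_1,\dots,x_k) = u\bigl(f(x_1,\dots,x_k)\bigr), \qquad fv(x_1,\dots,x_k) = f\bigl(v(x_1),\dots,v(x_k)\bigr).
\]

\begin{fct}[see {\cite[Cor.~6.1.6]{Bodirsky21}}]\label{fct:pol}
A function clone on $D$ is closed if and only if it consists of all operations which preserve some set of relations on $D$, that is, if and only if it is the polymorphism clone of a relational structure.
\end{fct}

From now on, $\CD$ is a closed function clone containing $G$. The relations given by Fact~\ref{fct:pol} are then $G$-invariant. Hence there is a set $\Phi$ of quantifier-free formulas such that $\CD$ consists of the operations preserving all relations defined in $\Delta$ by members of $\Phi$. In particular, $\CD$ contains all self-embeddings of $\Delta$.

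\emph{Clone homomorphisms.}
A \emph{clone homomorphism} is a map between clones that respects arities, projections, and composition. If its target is idempotent, as is $\CP$, then a clone homomorphism $\xi$ on $\CD$ sends all unary operations to the identity, and so
\begin{equation}\label{eq:unary}
\xi(uf) = \xi(f) = \xi(fu) \qquad \text{for all } f \in \CD \text{ and } u \in \CD^{(1)}.
\end{equation}
A clone homomorphism $\xi\colon \CD \to \CP$ is \emph{uniformly continuous} if for each $k \geq 1$ there is a finite $F \subseteq D$ such that any $f,g \in \CD^{(k)}$ which agree on $F^k$ satisfy $\xi(f) = \xi(g)$. The next fact is needed only for Corollary~\ref{cor:main}.

\begin{fct}[\cite{BP15}]\label{fct:birkhoff}
A countable $\omega$-categorical structure $\Gamma$ pp-interprets every finite structure if and only if there is a continuous clone homomorphism $\Pol(\Gamma) \to \CP$.
\end{fct}

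\section{Bridges}\label{sec:bridges}

In this section we give a condition on finite sets which forces two operations to have the same image. The Ramsey property plays no role here.

\begin{definition}\label{def:bridge}
Let $F \subseteq D$ be finite. Two operations $f,g \in \CD^{(k)}$ are \emph{bridged on $F$} if there are $h,h' \in \CD^{(k)}$ and $\alpha \in G$ such that
\[
f\alpha = h\alpha, \qquad h = h', \qquad h'\alpha = g\alpha \qquad \text{on } F^k.
\]
\end{definition}

Operations which are bridged on $F$ are also bridged on all subsets of $F$.

\begin{lemma}\label{lem:bridge}
Let $\xi$ be a clone homomorphism from $\CD$ to an idempotent clone. If $f,g \in \CD^{(k)}$ are bridged on every finite subset of $D$, then $\xi(f) = \xi(g)$.
\end{lemma}

\begin{proof}
Add to the language of $\Delta$ a constant $c_d$ for each $d \in D$, four $k$-ary function symbols $\hat f, \hat g, \hat h, \hat h'$, and a unary function symbol $\hat\alpha$. For $x \in D^k$ write $c_x = (c_{x_1},\dots,c_{x_k})$. Let $T$ consist of
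\begin{enumerate}[label=(\roman*),itemsep=0.5ex]
\item the elementary diagram of $\Delta$, written with the constants $c_d$;
\item the sentences saying that the five new functions preserve the formulas in $\Phi$;
\item for each $x \in D^k$, the equations $\hat f(c_x) = c_{f(x)}$ and $\hat g(c_x) = c_{g(x)}$;
\item for each $x \in D^k$, the equations
$\hat f\hat\alpha(c_x) = \hat h\hat\alpha(c_x)$, \ $\hat h(c_x) = \hat h'(c_x)$, \ and $\hat h'\hat\alpha(c_x) = \hat g\hat\alpha(c_x)$.
\end{enumerate}
A finite part of $T$ involves (iv) only for $x \in F^k$, for some finite $F \subseteq D$. It is satisfied in $\Delta$ if we interpret $c_d$ as $d$, the symbols $\hat f,\hat g$ as $f,g$, and $\hat h,\hat h',\hat\alpha$ as witnesses that $f$ and $g$ are bridged on $F$. By the compactness and L\"owenheim--Skolem theorems, $T$ has a countable model. By (i) and $\omega$-categoricity, we may take this model to be an expansion of $\Delta$.

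Denote the functions of the model by their symbols, and let $e(d)$ be the value of $c_d$. By (i), the map $e$ is a self-embedding of $\Delta$, so $e \in \CD$. By (ii), the five functions belong to $\CD$. Finally, (iii) and (iv) say that
\[
ef = \hat f e, \qquad \hat f\hat\alpha e = \hat h\hat\alpha e, \qquad \hat h e = \hat h' e, \qquad \hat h'\hat\alpha e = \hat g\hat\alpha e, \qquad \hat g e = eg
\]
hold on all of $D^k$. Applying $\xi$ and using \eqref{eq:unary}, we get
\[
\xi(f) = \xi(\hat f) = \xi(\hat h) = \xi(\hat h') = \xi(\hat g) = \xi(g). \qedhere
\]
\end{proof}

\section{Ramsey: among many pairs, two look alike}\label{sec:ramsey}

We now turn to the source of bridges. The point of the next lemma, which involves neither $\CD$ nor $\xi$, is that $N$ does not depend on $F$.

\begin{lemma}\label{lem:ramsey}
Assume that $\Delta$ is Ramsey, and let $k \geq 1$. There is a number $N$ such that for all pairs $(f_0,g_0),\dots,(f_N,g_N)$ of $k$-ary operations on $D$ and every finite $F \subseteq D$, there are $i < j$ and $\alpha,\beta \in G$ with
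\[
f_i\alpha = \beta f_j\alpha \quad\text{and}\quad g_i\alpha = \beta g_j\alpha \qquad \text{on } F^k.
\]
\end{lemma}

\begin{proof}
Choose a finite $A \subseteq D$ such that $A^{rk}$ meets every orbit of $G$ on $D^{rk}$. Let $q$ be the number of orbits of $G$ on tuples of length $2|A|^k$, and put $N = q$.

Let the pairs and $F$ be given. Each subset of $F$ with at most $rk$ elements lies in $\sigma(A)$ for some $\sigma \in G$. So there is a finite $B \supseteq A$ such that each of these subsets lies in the image of an embedding $A \to B$. Colour an embedding $a\colon A \to \Delta$ by the list $(O_0,\dots,O_N)$, where $O_i$ is the orbit of the tuple
\[
\bigl(f_i a(x),\, g_i a(x)\bigr)_{x \in A^k}.
\]
By (R), there is $\alpha \in G$ such that the embeddings $\alpha \circ a$, for $a\colon A \to B$, all receive the same list. This list has $q+1$ entries, so two of them coincide, say those in positions $i < j$. Consequently, for every embedding $a\colon A \to B$ there is $\beta_a \in G$ with
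\begin{equation}\label{eq:local}
f_i\alpha = \beta_a f_j\alpha \quad\text{and}\quad g_i\alpha = \beta_a g_j\alpha \qquad \text{on } a(A)^k.
\end{equation}

It remains to show that the two tuples
\[
\bigl(f_i\alpha(x),\, g_i\alpha(x)\bigr)_{x \in F^k} \qquad\text{and}\qquad \bigl(f_j\alpha(x),\, g_j\alpha(x)\bigr)_{x \in F^k}
\]
lie in the same orbit. An atomic formula involves at most $r$ positions of these tuples, and thus at most $rk$ elements of $F$. These lie in $a(A)$ for some embedding $a\colon A \to B$, so by \eqref{eq:local} the formula holds for both tuples or for neither. Homogeneity now provides $\beta$.
\end{proof}

\section{Automatic Continuity}\label{sec:continuity}

The two lemmas together yield the results stated in the introduction.

\MainThm*

\begin{proof}
Suppose that uniform continuity fails in arity $k$, and take $N$ from Lemma~\ref{lem:ramsey}. Starting from $F_0 = \emptyset$, we make the following choices for $i = 0,\dots,N$. By assumption, there are $f_i,g_i \in \CD^{(k)}$ which agree on $F_i^k$ and satisfy $\xi(f_i) \neq \xi(g_i)$. By Lemma~\ref{lem:bridge}, there is a finite $F_{i+1} \supseteq F_i$ on which $f_i$ and $g_i$ are not bridged.

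Apply Lemma~\ref{lem:ramsey} to these pairs and to $F_N$, obtaining $i < j$ and $\alpha,\beta \in G$. Put $h = \beta f_j$ and $h' = \beta g_j$; both belong to $\CD$. Then $f_i\alpha = h\alpha$ and $h'\alpha = g_i\alpha$ on $F_N^k$, while $h = h'$ on $F_j^k$. Since $F_{i+1} \subseteq F_j \subseteq F_N$, the operations $f_i$ and $g_i$ are bridged on $F_{i+1}$, a contradiction.

For the last assertion, note that $\Pol(\Gamma)$ is closed by Fact~\ref{fct:pol}, and that it contains $G$ because automorphisms preserve definable relations.
\end{proof}

\begin{Rem}
The set $F$ obtained for $k = 2$ serves for all arities at once. Indeed, $\xi(f)$ is the $i$-th projection exactly when $\xi$ sends $f(x,\dots,x,y,x,\dots,x)$, with $y$ in position $i$, to the second binary projection; compare~\cite[Lem.~3.4]{BPP21}.
\end{Rem}

\DegreeThm*

\begin{proof}
In the proof of Lemma~\ref{lem:ramsey}, let $t$ be the Ramsey degree of $A$, and put $N = q^t$ instead of $N = q$. We then find $\alpha \in G$ such that the embeddings $\alpha \circ a$ receive at most $t$ different lists. Write these lists as the columns of a matrix. It has $q^t+1$ rows, and there are at most $q^t$ possibilities for a row, so two rows $i < j$ are equal. This gives \eqref{eq:local}, and the conclusion of Lemma~\ref{lem:ramsey} follows as before. Lemma~\ref{lem:bridge} was proved for all idempotent targets, so the proof of Theorem~\ref{thm:main} now applies without change.
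\end{proof}

\MainCor*

\begin{proof}
The structure $\Gamma$ is $\omega$-categorical, since $G \subseteq \Aut(\Gamma)$. By Theorem~\ref{thm:main} or Theorem~\ref{thm:degrees}, every clone homomorphism $\Pol(\Gamma) \to \CP$ is continuous. The claim follows from Fact~\ref{fct:birkhoff}.
\end{proof}

\end{document}
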